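\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Pp}{\mathcal P}

\title{Learning to Agree on an Uncertain Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when Bayesian agents reach consensus on a directed network that is not common knowledge. Consensus is ensured if and only if the uncertain network is \emph{locally balanced}: every pattern of disagreement is ruled out, in successive steps, by link weights that agents choose from what they know and that balance between groups. The criterion remains exact when the network is drawn independently of payoffs and signals. Common knowledge of strong connectedness does not suffice, even if at most one link is missing from the complete network. Deciding whether consensus is ensured is EXPTIME-complete.
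\end{abstract}

\section{Introduction}

People usually know whom they listen to. They seldom know who listens to them, or who listens to whom elsewhere in society. How much must agents know about their network for repeated communication to end in agreement? The classical results assume that they know all of it. Following Aumann (1976) and Geanakoplos and Polemarchakis (1982), Parikh and Krasucki (1990) show that agents who exchange posteriors come to agree on every strongly connected network. Expected utility maximizers who observe one another's decisions also agree, up to indifference (Gale and Kariv, 2003; M\'enager, 2006; Rosenberg, Solan, and Vieille, 2009). For rules that satisfy only the sure-thing principle, Sugiura (2026) identifies the commonly known networks that ensure consensus.

Tsakas and Voorneveld (2011) show, in a model of pairwise communication, that consensus may fail under very little asymmetric information about the protocol. The difficulty lies in one-way links. Two agents who know that they hear each other agree by a two-agent argument, as in the analysis of undirected networks by Mueller-Frank (2013). Along a one-way link, agreement depends on a return path that neither agent need know about. One response is to let agents ignore the network beyond their neighborhood (Li and Tan, 2020). For fully Bayesian agents, the question of which forms of uncertainty about the network preserve consensus has, to our knowledge, remained open.

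We answer it for expected utility maximizers, allowing any set of possible networks and any partitional knowledge of them. An agent does at least as well as anyone she hears, because she could imitate that person. Let each agent weight her senders, using only what she knows. If the weight entering each group of agreeing agents always equals the weight leaving it, then the weighted advantages sum to zero, so each is zero. This rules out some patterns of disagreement, after which new weights may balance and rule out more. We call an uncertain network \emph{locally balanced} if this process leaves only unanimity. Local balance is necessary and sufficient for consensus (Theorem~\ref{thm:main}), and the process identifies exactly the patterns of disagreement that can persist (Theorem~\ref{thm:patterns}).

Two further results show that the criterion cannot be relaxed or made efficient. First, it remains necessary when the network is drawn, from any prescribed full-support distribution, independently of payoffs and signals. Second, deciding whether consensus is ensured is EXPTIME-complete (Theorem~\ref{thm:complexity}), so no polynomial-time test can replace strong connectedness. In several natural cases the answer is nevertheless simple. For instance, one agent who does not know the network never prevents consensus, whereas two can.

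The organizing idea comes from Sugiura (2026). Agents who agree are interchangeable as senders, so reciprocity should be assessed between groups; and when no further reduction is possible, an environment in which each group carries its own label separates the groups. We apply this idea to all possible networks and groupings at once. The argument from imitation is that of Gale and Kariv (2003), and our use of linear duality resembles that of Nau and McCardle (1990). Lemma~\ref{lem:program} adapts the idea, due to Geanakoplos and Polemarchakis (2023), of rationalizing a prescribed dialogue by adding states. Our lower bound is in the spirit of those for logics of common knowledge (Halpern and Moses, 1992). It concerns a different problem from that of H\k{a}z{\l}a et al.\ (2019), who show that computing a Bayesian decision on a known network is PSPACE-hard.

Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:balance} introduces local balance. The results appear in Section~\ref{sec:results} and their proofs in Section~\ref{sec:proofs}.

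\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}

The agents are $I=\{1,\dots,n\}$, with $n\ge2$. A \emph{network} $g$ is a directed graph on $I$ without loops. If it contains the link $j\to i$, then $i$ \emph{hears} $j$, and $j$ is a \emph{sender} of $i$. We write $S_g(i)$ for the set of her senders.

An \emph{uncertain network} $(\G,H)$ consists of a non-empty set $\G$ of networks and a partition $H_i$ of $\G$ for each agent. When the network is $g$, agent $i$ knows that it lies in the cell $H_i(g)$. She \emph{knows the network} if all her cells are singletons. Two assumptions hold throughout.

\begin{assumption}[Known senders]\label{ass:senders}
If $g'\in H_i(g)$, then $S_{g'}(i)=S_g(i)$.
\end{assumption}

\begin{assumption}[Strong connectedness]\label{ass:strong}
In every $g\in\G$ there is a directed path from each agent to every other.
\end{assumption}

Consensus plainly requires the second assumption. If no path leads from $i$ to $j$ in some possible network, then a decisive signal observed only by $i$ never reaches $j$ there.

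An \emph{environment} consists of:
\begin{itemize}
\item a finite state space $\Omega$ with a full-support common prior $\mu$;
\item a map $\gamma:\Omega\to\G$ giving the network at each state;
\item a finite set $D$ of decisions, labeled by integers, and a common utility $u:D\times\Omega\to\mathbb R$;
\item for each $i$, an initial partition $\Pi_i^0$ of $\Omega$ on whose cells $H_i(\gamma(\cdot))$ is constant.
\end{itemize}
An agent whose information is $E\subseteq\Omega$ chooses $f(E)$, the smallest maximizer of $\sum_{\omega\in E}\mu(\omega)u(d,\omega)$. Ties are thus broken in the same way by everyone.

This definition allows the network to be correlated with payoffs and signals. Let $\pi$ be a full-support distribution on $\G$. An environment is \emph{$\pi$-independent} if $\Omega=\Omega_0\times\G$ with $\gamma$ the projection, $\mu=\mu_0\times\pi$, utility depends on the state only through $\omega_0\in\Omega_0$, and $\Pi_i^0$ is generated by a signal $s_i(\omega_0)$ together with $H_i(g)$.

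\subsection{Communication and updating}

At stage $r=0,1,\dots$, agent $i$ chooses $f_i^r(\omega)=f(\Pi_i^r(\omega))$ and observes the decisions of her senders. She then updates to
\[
\Pi_i^{r+1}(\omega)=\{\omega'\in\Pi_i^r(\omega): f_j^r(\omega')=f_j^r(\omega)\text{ for all }j\in S_{\gamma(\omega)}(i)\}.
\]
By Assumption~\ref{ass:senders}, this defines a partition. As $\Omega$ is finite, the process stops changing after finitely many stages. We denote the limit partitions and decisions by $\Pi_i$ and $f_i$.

\subsection{Consensus}

\begin{definition}
An environment \emph{reaches consensus} if $f_i(\omega)=f_j(\omega)$ for all $i,j\in I$ and $\omega\in\Omega$. An uncertain network \emph{ensures consensus} if every environment reaches consensus.
\end{definition}

\section{Local balance}\label{sec:balance}

We keep track of the network and of who agrees with whom. A \emph{configuration} is a pair $c=(g,\Pp)$, where $g\in\G$ and $\Pp$ is a partition of $I$ into \emph{blocks}. We write $[i]_c$ for the block containing $i$, and call $c$ \emph{unanimous} if it has one block. The \emph{limit configuration} at a state $\omega$ consists of $\gamma(\omega)$ and the partition of the agents by their decisions $f_i(\omega)$.

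An agent sees only part of a configuration. Her \emph{view} $v_i(c)$ consists of the cell $H_i(g)$ and the restriction of $\Pp$ to $S_g(i)\cup\{i\}$.

\begin{definition}
A \emph{weighting} $w$ assigns a number $w_i(v,j)\ge0$ to each agent $i$, each view $v$ of hers, and each of her senders $j$ at that view. At a configuration $c$, the link $j\to i$ carries the weight $w_i(v_i(c),j)$. The weighting is \emph{balanced at $c$} if, for every block, the links entering it and the links leaving it carry the same total weight. It is \emph{active at $c$} if some link between distinct blocks carries positive weight.
\end{definition}

For example, a unit of weight sent along a walk that starts and ends in the same block is balanced, and so is any sum of such flows.

\begin{definition}[Elimination]
Let $\C$ be a set of configurations. Suppose that a weighting is balanced at every member of $\C$ and active at some member. The corresponding \emph{elimination} deletes from $\C$ all configurations at which the weighting is active. If no elimination applies to $\C$, then $\C$ is \emph{stable}.
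\end{definition}

\begin{definition}
An uncertain network is \emph{locally balanced} if some sequence of eliminations, starting from the set of all configurations, leaves only unanimous ones.
\end{definition}

Eliminations extend the mergers of Sugiura (2026). Suppose that, on a known network, two groups already agree internally and are linked in both directions. Unit weights on one link in each direction then eliminate every configuration that separates the groups.

\begin{example}
Agents 1 and 2 hear each other, and agent 1 also hears agent 3. Agent 3 hears exactly one of the other two, and only she knows which. Unit weights on $1\to2$ and $2\to1$ eliminate the configurations that separate 1 from 2. Next, let agent 1 put unit weight on 3, and let agent 3 put unit weight on her only sender. This weighting is balanced at every remaining configuration, because the identity of that sender no longer matters. It eliminates all remaining disagreement, so the uncertain network is locally balanced.
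\end{example}

\section{Results}\label{sec:results}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
For every full-support distribution $\pi$ on $\G$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $(\G,H)$ ensures consensus.
\item[\textnormal{(ii)}] Every $\pi$-independent environment reaches consensus.
\item[\textnormal{(iii)}] $(\G,H)$ is locally balanced.
\end{enumerate}
\end{theorem}

Whether consensus is ensured therefore depends on which networks are possible, and not on how likely they are. Nor does it depend on the order in which eliminations are carried out.

\begin{proposition}\label{prop:order}
Every sequence of eliminations that starts from the set of all configurations and continues until none applies ends at the same set $\C^*$. This set is the largest stable set.
\end{proposition}

We call $\C^*$ the \emph{terminal set}. It describes what can happen when local balance fails.

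\begin{theorem}\label{thm:patterns}
For every configuration $c$ and every full-support $\pi$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $c$ is the limit configuration at some state of some environment.
\item[\textnormal{(ii)}] $c$ is the limit configuration at some state of some $\pi$-independent environment.
\item[\textnormal{(iii)}] $c\in\C^*$.
\end{enumerate}
\end{theorem}

In particular, two agents are sure to agree when the network is $g$ if and only if they share a block in every configuration $(g,\Pp)\in\C^*$.

\subsection{Consensus with little knowledge}

\begin{corollary}\label{cor:simple}
Each of the following conditions ensures consensus.
\begin{enumerate}
\item[\textnormal{(i)}] In every $g\in\G$, each agent has as many incoming as outgoing links.
\item[\textnormal{(ii)}] Sender sets vary freely: there are families $\mathcal S_1,\dots,\mathcal S_n$ such that $\G=\{g:S_g(i)\in\mathcal S_i\text{ for all }i\}$.
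\item[\textnormal{(iii)}] All agents but one know the network.
\end{enumerate}
\end{corollary}

Under (i) or (ii), agents need to know nothing beyond their own senders. The next two examples show that small departures from these conditions can destroy consensus. Call a configuration \emph{discrete} if all its blocks are singletons.

\begin{example}[One broken link]
Let $n\ge3$. The possible networks are the complete network and those obtained from it by deleting one link. Each agent knows only her senders. Consider a weighting that is balanced at all discrete configurations, and let $w_{ij}$ be the weight that $i$ puts on $j$ when she hears everyone. Deleting $j\to i$ leaves the weight entering $j$ unchanged and lowers the weight leaving $j$ by $w_{ij}$. Hence every $w_{ij}$ is zero. When $j\to i$ is missing, only links into $i$ can then carry weight, and balance at $i$ makes these weights zero too.

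The discrete configurations thus form a stable set. By Theorem~\ref{thm:patterns}, all $n$ agents can hold different decisions forever while everyone in fact hears everyone. This is so however unlikely a broken link is.
\end{example}

\begin{example}[Two uninformed agents]
Agent 2 hears agent 1, who hears agents 3 and 4. Agents 3 and 4 each have one sender, and this pair of senders is $(2,1)$, $(2,2)$, or $(1,2)$. Agents 3 and 4 know the network, while agents 1 and 2 cannot distinguish the three possibilities. At the discrete configurations, let $w$ be the weight on $1\to2$, and let $w_k$ be the weight on $k\to1$ for $k=3,4$. Balance at agent $k$ forces her to put weight $w_k$ on her sender. Balance at agent 2 in the three networks then reads
\[
w=w_3,\qquad w=w_3+w_4,\qquad w=w_4.
\]
All weights vanish, so the discrete configurations form a stable set and consensus is not ensured.
\end{example}

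\subsection{The complexity of consensus}

The elimination procedure examines exponentially many configurations. In general, exponential time is needed. Say that \emph{links are known at both ends} if the set of agents who hear $i$ is also constant on each cell of $H_i$, for every $i$.

\begin{theorem}\label{thm:complexity}
Given $\G$ as a list of networks, together with the partitions $H_i$, it is EXPTIME-complete to decide whether $(\G,H)$ ensures consensus. This remains true when links are known at both ends.
\end{theorem}

By the time hierarchy theorem, the problem has no polynomial-time algorithm. No unproved complexity assumption is involved.

\begin{remark}[Scope]
Theorem~\ref{thm:main} concerns agreement in every expected utility decision problem. Announcing the posterior probability of an event is one such problem, by the quadratic scoring rule, so local balance ensures that posteriors agree. It is not necessary for this special case, which we do not characterize.

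Indeed, posteriors agree whenever links are known at both ends, by the extremal argument of Parikh and Krasucki (1990). Let $p$ be the largest limit posterior held at any state of disagreement. The event that $i$ hears $j$ and $f_j=p$ is a union of cells of $\Pi_j$ and a union of cells of $\Pi_i$. On this event $f_i$ averages $p$ and never exceeds $p$, so $f_i=p$. The value $p$ thus spreads along every link, contradicting disagreement. The uncertain networks in Theorem~\ref{thm:complexity} therefore always produce agreement on announced posteriors, although agreement on general decisions can fail.
\end{remark}

\section{Proofs}\label{sec:proofs}

Lemma~\ref{lem:limit} shows that limit configurations survive elimination. Lemma~\ref{lem:separate} realizes any stable set in an environment, and Lemmas~\ref{lem:program} and \ref{lem:independent} make that environment independent. Theorem~\ref{thm:complexity} is proved last.

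\subsection{Eliminations}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Let $\C'\subseteq\C$ with $\C'$ stable. A weighting balanced on $\C$ is balanced on $\C'$, and hence active at no member of $\C'$. An elimination from $\C$ therefore deletes no member of $\C'$. It follows that the endpoint of any completed sequence contains every stable set. That endpoint is itself stable.
\end{proof}

A \emph{potential} on $\C$ assigns a real number $x_c(P)$ to each $c\in\C$ and each block $P$ of $c$. A triple $(i,v,j)$ is \emph{relevant} if $v=v_i(c)$ for some $c\in\C$ and $j$ is a sender of $i$ outside $[i]_c$. The last requirement depends on $c$ only through $v$.

\begin{lemma}\label{lem:dual}
A set $\C$ is stable if and only if it has a potential such that, for every relevant triple,
\begin{equation}\label{eq:potential}
\sum_{c\in\C:\ v_i(c)=v}\bigl(x_c([i]_c)-x_c([j]_c)\bigr)>0.
\end{equation}
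\end{lemma}

\begin{proof}
Only the weights of relevant triples affect balance or activity on $\C$. Let $A$ be the matrix that maps these weights to the net weight entering each block of each $c\in\C$. Then $\C$ is stable exactly when $Aw=0$ has no nonzero solution $w\ge0$. By Gordan's theorem, this holds if and only if some vector $x$ makes every entry of $A^{\top}x$ positive. The entry indexed by $(i,v,j)$ is the left side of \eqref{eq:potential}.
\end{proof}

\subsection{Limits and agreement}

\begin{lemma}\label{lem:limit}
In every environment, the limit configurations form a stable set.
\end{lemma}

\begin{proof}
Let $w$ be balanced at every limit configuration. Write $\alpha_{ij}(\omega)$ for the weight carried by $j\to i$ at the limit configuration of $\omega$, with $\alpha_{ij}(\omega)=0$ if the link is absent. For any function $\varphi:D\times\Omega\to\mathbb R$ and any $\omega$,
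\begin{equation}\label{eq:telescoping}
\sum_{i,j}\alpha_{ij}(\omega)\bigl[\varphi(f_i(\omega),\omega)-\varphi(f_j(\omega),\omega)\bigr]=0,
\end{equation}
because the value of $\varphi$ at each block's decision is multiplied by the net weight entering that block.

On a cell of $\Pi_i$, the cell of $H_i$ and the decisions of $i$ and her senders are constant. Hence so are her view and $\alpha_{ij}$. Take $\varphi=u$ in \eqref{eq:telescoping} and take expectations. Since $f_i$ is optimal, the contribution of each pair $(i,j)$ on each cell of $\Pi_i$ is nonnegative, and so it is zero. Thus $f_j$ is also optimal on any such cell where $\alpha_{ij}>0$. The tie-breaking rule gives $f_i\le f_j$ there.

Now take $\varphi(d,\omega)=d$. Every term of \eqref{eq:telescoping} is nonpositive, so $f_i(\omega)=f_j(\omega)$ whenever $\alpha_{ij}(\omega)>0$. Hence $w$ is active at no limit configuration.
\end{proof}

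\subsection{The separating environment}

\begin{lemma}\label{lem:separate}
Let $\C$ be a non-empty stable set. There is an environment in which the initial partitions are never refined and the set of limit configurations is $\C$.
\end{lemma}

The construction labels the blocks at random with distinct decisions. Each agent sees her own label and those of her senders, and the potential makes her own label the best choice.

\begin{proof}
\emph{Step 1: construction.}
Take a potential as in Lemma~\ref{lem:dual}. Let $X=\max|x_c(P)|$, let $M>3X$, and put $D=\{1,\dots,2n\}$. A state is a pair $(c,\lambda)$, where $c=(g,\Pp)\in\C$ and $\lambda:\Pp\to D$ is injective. The network at this state is $g$. The prior draws $c$ uniformly and then $\lambda$ uniformly. Set
\[
u(d,(c,\lambda))=
\begin{cases}
M+x_c(P), & d=\lambda(P)\text{ for a block }P,\\
0, & \text{otherwise.}
\end{cases}
\]
Agent $i$ initially observes $H_i(g)$ and $\lambda([j]_c)$ for each $j\in S_g(i)\cup\{i\}$.

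\smallskip\noindent
\emph{Step 2: each agent chooses her own label.}
A cell of agent $i$ specifies a view $v$, say with $k$ blocks, and the labels of those blocks. Given any $c$ with $v_i(c)=v$, these labels have probability $(2n-k)!/(2n)!$. Her posterior on $c$ is therefore uniform over $\{c\in\C:v_i(c)=v\}$. By \eqref{eq:potential}, her own label is strictly better than every other label that she sees. It also yields at least $M-X$.

Given $c=(g,\Pp)$ and her information, a decision that she does not see labels some block with probability $(|\Pp|-k)/(2n-k)\le\frac12$. Such a decision yields at most $(M+X)/2<M-X$. Thus $f_i^0(c,\lambda)=\lambda([i]_c)$.

\smallskip\noindent
\emph{Step 3: nothing is learned.}
Each agent already knows her senders' labels, so her partition never changes. The limit configuration at $(c,\lambda)$ is $c$.
\end{proof}

\subsection{Independent environments}

In Lemma~\ref{lem:separate}, the network is correlated with payoffs and signals. We now draw it independently. The agents will spend the first stages checking whether it matches the network that their signals describe.

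Fix $\pi$. A $\pi$-independent environment is determined by its \emph{base} $(\Omega_0,\mu_0,D,u,(s_i))$. We treat $\mu_0$ as positive weights, since normalization does not affect decisions. An \emph{extension} of a base adds states and decisions. On $\Omega_0$ it preserves the weights, the signals, and the payoffs of the old decisions, and there every new decision pays less than every old one.

An agent's \emph{record} at stage $0$ is her signal. At stage $r\ge1$, it consists of her signal, her sender set, and her senders' decisions at stages $0,\dots,r-1$. A \emph{program of length $R$} prescribes a decision in $D$ for each agent and each conceivable record at stages $r<R$. At each state of $\Omega_0\times\G$, it generates decisions at stages $r<R$ and records at stages $r\le R$.

\begin{lemma}\label{lem:program}
For every base and every program of length $R$, there is an extension in which the following hold at each state of $\Omega_0\times\G$.
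\begin{enumerate}
\item[\textnormal{(a)}] The decisions at stages $r<R$ are those generated by the program.
\item[\textnormal{(b)}] At stage $R$, the cell of agent $i$ consists of the states of $\Omega_0\times\G$ that have the same $H_i$-cell and the same stage-$R$ record of $i$ as the true state.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R=0$, nothing needs to be added. Assume the claim for length $R$, and consider a program of length $R+1$.

\smallskip\noindent
\emph{Step 1: enlarging the base.}
For each agent $i$ and each stage-$R$ record $\eta$ of hers that the program generates on $\Omega_0\times\G$, add a state $\delta(i,\eta)$ of weight one. At this state, $i$ receives the signal in $\eta$, and every other agent receives a new signal that identifies the state. Let $k(\eta)$ be the size of the sender set in $\eta$, with $k(\eta)=0$ if $R=0$.

Add one decision, denoted $*$, which pays $-L$ on $\Omega_0$. At $\delta(i,\eta)$, the decision prescribed to $i$ at $\eta$ pays $M^{n-k(\eta)}$, the decision $*$ pays $M^{n-k(\eta)}+1$, and all others pay zero. We will choose $M$ large, and then $L$ large.

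Define a program of length $R$ on this enlarged base. An agent with an old signal follows the given program, extended arbitrarily to records containing $*$. An agent whose signal identifies $\delta(i,\eta)$ repeats the decisions that $\eta$ attributes to her if she is a sender in $\eta$, and otherwise chooses $*$. Extend the enlarged base using the induction hypothesis. This gives (a) at stages $r<R$ and describes the stage-$R$ cells. These cells lie within the enlarged base, where decisions added by the further extension are never optimal.

\smallskip\noindent
\emph{Step 2: decisions at stage $R$.}
An agent whose signal identifies an added state chooses $*$ there. Consider instead agent $i$ at $(\omega_0,g)\in\Omega_0\times\G$, with record $\eta$. Her cell contains $(\omega_0,g)$ and $(\delta(i,\eta),g)$.

Any other added state appearing in her cell has the form $\delta(i,\eta')$ with $\eta'\ne\eta$. This is impossible if $R=0$. If $R\ge1$, then, since $\eta$ contains no $*$, every sender in $\eta$ is a sender in $\eta'$, and $\eta'$ restricts to $\eta$. Hence $k(\eta')>k(\eta)$. For large $M$, the payoff $M^{n-k(\eta)}\ge M$ therefore makes the prescribed decision her unique best choice in $D$. For large $L$, the state $(\omega_0,g)$ makes $*$ worse still. There are finitely many cells, so one choice of $M$ and $L$ works for all. This proves (a).

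\smallskip\noindent
\emph{Step 3: cells at stage $R+1$.}
Agent $i$ has at least one sender, by Assumption~\ref{ass:strong}. At stage $R$ her senders choose $*$ at every added state in her cell, and they do not choose it at the true state. She therefore discards all added states. Among the others she retains exactly those with the same stage-$(R+1)$ record. This proves (b).
\end{proof}

\begin{lemma}\label{lem:independent}
Let $\C$ be a non-empty stable set. There is a $\pi$-independent environment in which every member of $\C$ is a limit configuration.
\end{lemma}

\begin{proof}
Start from the environment of Lemma~\ref{lem:separate}, with prior $\mu$, and write $g_c$ for the network in $c$. Form a base with the same states, decisions, and payoffs, and with weights $\mu(c,\lambda)/\pi(g_c)$. Each agent's signal is her cell in that environment, which in particular specifies $S_{g_c}(i)$. Call a state $((c,\lambda),g)$ \emph{matched} if $g=g_c$.

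Use the following program of length $n+1$. Everyone chooses $1$ at stage $0$. Later, an agent chooses $1$ if her sender set is the one specified by her signal and every decision she has observed is $1$. Otherwise she chooses $2$.

At a matched state, all these decisions equal $1$. At an unmatched state, some agent has the wrong sender set and chooses $2$ from stage $1$ onward. By Assumption~\ref{ass:strong}, everyone chooses $2$ at stage $n$. Every stage-$(n+1)$ record at an unmatched state therefore contains a $2$.

Apply Lemma~\ref{lem:program}. At a matched state, each agent's cell at stage $n+1$ consists precisely of the matched states with her signal. On matched states the prior is proportional to $\mu$, and no added decision is optimal. As in Lemma~\ref{lem:separate}, agent $i$ thus chooses $\lambda([i]_c)$. Her senders' decisions are constant on her cell, so the cells and decisions at matched states never change again. The limit configuration at $((c,\lambda),g_c)$ is $c$.
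\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Lemma~\ref{lem:limit} and Proposition~\ref{prop:order} show that (i) implies (iii). Lemma~\ref{lem:independent}, applied to $\C^*$, shows that (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:order}, local balance holds exactly when every member of $\C^*$ is unanimous. Theorem~\ref{thm:patterns} shows that this is equivalent to each of (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
We use repeatedly that a weighting balanced on $\C^*$ is active at no member of $\C^*$.

(i) Put unit weight on every link. This is balanced everywhere and active at every configuration that is not unanimous.

(ii) Suppose that $\mathcal Q$ is a partition of $I$ whose groups are never split by a configuration in $\C^*$. The partition into singletons is one such. Assume $|\mathcal Q|\ge2$.

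For each group $P\in\mathcal Q$, some agent $i_P\notin P$ hears a member of $P$ in every possible network. Otherwise we could choose, for each $i\notin P$, a set in $\mathcal S_i$ that misses $P$, contradicting Assumption~\ref{ass:strong}. Draw an arrow from $P$ to the group of $i_P$. These arrows contain a cycle. For each $P$ on the cycle, let $i_P$ put unit weight on her lowest-numbered sender in $P$.

This weighting is balanced on $\C^*$, so the groups on the cycle lie in one block of each configuration in $\C^*$. We may therefore merge them. Repeating the argument yields $\mathcal Q=\{I\}$.

(iii) Let $i$ be the exceptional agent. In each network, choose a simple path from $i$ to each of her senders, and close it with that sender's link to $i$. Give each link a weight equal to the number of these cycles that use it. This defines a weighting, because every link into $i$ has weight one and the other agents know the network. It is balanced, so $i$ shares a block with her senders throughout $\C^*$.

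Now fix $k\ne i$. In each network, choose a walk from $i$ through $k$ to a sender of $i$ that never re-enters $i$. A unit flow along this walk is a weighting and is balanced on $\C^*$. Hence $k$ also shares the block of $i$.
\end{proof}

\subsection{The lower bound}

We reduce from a game played on $m\ge1$ bits. It has a finite set of \emph{modes}, each with a parity in $\{0,1\}$. Each mode has a \emph{guard}, which is a partial assignment of the bits, and at most two \emph{demands}. A demand is a pair $(\sigma,J)$, where $\sigma$ is a partial assignment and $J$ is a set of modes of the opposite parity.

A \emph{position} is a pair $(\ell,z)$, where $z\in\{0,1\}^m$ satisfies the guard of mode $\ell$. Write $z[\sigma]$ for $z$ overwritten by $\sigma$. A set $W$ of positions is \emph{viable} if, for each $(\ell,z)\in W$ and each demand $(\sigma,J)$ of $\ell$, some $\ell'\in J$ has $(\ell',z[\sigma])\in W$. A start mode $\ell_0$ has parity $0$, and its guard fixes all bits at $z_0$. The game is \emph{winnable} if $(\ell_0,z_0)$ belongs to a viable set.

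\begin{lemma}\label{lem:game}
Deciding whether a game is winnable is EXPTIME-hard.
\end{lemma}

\begin{proof}
EXPTIME is the class of languages accepted by alternating Turing machines in polynomial space (Chandra, Kozen, and Stockmeyer, 1981). We may assume that the machine has a binary tape of $m$ cells and halts on every branch. We may also assume that each step is either deterministic or a two-way branch that changes only the control state.

Let a mode record the control state, the head position, the scanned bit, and a parity. Its guard specifies the scanned bit. A deterministic step is one demand, which writes the new bit and lists the two modes with the new control state and head position. An existential branch is one demand listing both successors, and a universal branch is two demands listing one each. Accepting modes have no demands, and rejecting modes have a demand with $J=\emptyset$. The start mode fixes the initial tape and demands the initial mode.

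If the machine accepts, its accepting configurations and the start position give a viable set. Conversely, by induction on the height of its computation tree, any reachable machine configuration represented in a viable set is accepting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
There are at most $|\G|n^n$ configurations. A linear program of exponential size either finds an elimination or shows that none applies, and each elimination deletes a configuration. The problem is therefore in EXPTIME.

Since EXPTIME is closed under complement, it remains to construct in polynomial time, from a game, an uncertain network that ensures consensus exactly when the game is not winnable.

\smallskip\noindent
\emph{Step 1: construction.}
The networks $g_t$ are indexed by the set $T$ of pairs $t=(\ell,r)$, where $\ell$ is a mode and $r\in\{1,\dots,5\}$. Put $T_0=\{\ell_0\}\times\{1,\dots,5\}$. The \emph{principal} agents are $a_0,a_1,b_1,\dots,b_m$, and they know $t$. If $\ell$ has parity $p$, then $a_p$ is the \emph{leader} at $t=(\ell,r)$, and she hears all other principal agents. If the guard of $\ell$ sets bit $k$ to $\beta$, then $b_k$ and $a_\beta$ hear each other.

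The remaining agents belong to \emph{probes}. A probe is specified by a set $h\subseteq T$ and, for each $t\in h$, a list $(e_0(t),\dots,e_s(t))$ of principal agents. For $t\notin h$, put $e_k(t)=a_0$ for all $k$. The probe has an \emph{observer} $q$, who knows only whether $t\in h$, and \emph{relays} $q_0,\dots,q_s$, who know $t$. In $g_t$, the agents $q_k$ and $e_k(t)$ hear each other. In every network, $q$ hears all her relays and $q_0$ hears $q$.

For each $t=(\ell,r)$, with $\ell$ of parity $p$, we include the following probes.
\begin{itemize}
\item For each demand $(\sigma,J)$ of $\ell$, a \emph{demand probe} has $h=\{t\}\cup(J\times\{1,\dots,5\})$. Its list on $h$ is $(a_{1-p},a_p,b_1,\dots,b_m)$. The exception is that at $t$ itself, $b_k$ is replaced by $a_{\sigma(k)}$ for each bit $k$ assigned by $\sigma$.
\item For each principal agent $e\ne a_p$, a \emph{reset probe} has $h=\{t\}\cup T_0$. Its list is $(e,a_p)$ at $t$ and $(a_0,a_1)$ on $T_0\setminus\{t\}$.
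\end{itemize}

The construction has polynomial size. The networks are distinct, because relay $q_0$ of the reset probe for $(t,b_1)$ is linked to $b_1$ only in $g_t$. Observers' links do not depend on $t$, and everyone else knows $t$. Thus Assumption~\ref{ass:senders} holds and links are known at both ends.

Assumption~\ref{ass:strong} holds too. Every principal agent $e\ne a_p$ sends to the leader, and her reset probe supplies the path $a_p\to q_1\to q\to q_0\to e$. Each relay is mutually linked with a principal agent, and each observer with a relay.

\smallskip\noindent
\emph{Step 2: forced agreements.}
Consider a mutual link between $q_k$ and $e_k(t)$, or one imposed by a guard. Both agents know $t$, so unit weights on its two directions at $t$ define a balanced weighting. The same holds for unit weights on the two links between $q$ and $q_0$ in all networks. Each of these pairs therefore shares a block in every configuration of $\C^*$ with network $g_t$. In particular, a configuration in $\C^*$ is determined by $t$ and the partition of the principal agents, both of which are part of the leader's view.

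\smallskip\noindent
\emph{Step 3: if the game is not winnable, consensus is ensured.}
Say that $c\in\C^*$ \emph{encodes} $(\ell,z)$ if its network has mode $\ell$, it separates $a_0$ from $a_1$, and $b_k\in[a_{z_k}]_c$ for every $k$. By Step 2, $z$ then satisfies the guard of $\ell$. We claim that the encoded positions form a viable set.

Let $c$ have network $g_t$ and encode $(\ell,z)$, and let $p$ be the parity of $\ell$. Fix a demand $(\sigma,J)$ of $\ell$, let $q$ be the observer of its probe for $t$, and put $v=v_q(c)$. Suppose that every configuration in $\C^*$ giving $q$ the view $v$ has network $g_t$. Let $q$ put unit weight on $q_1$ at $v$. Let the leader put unit weight on $a_{1-p}$ at her views of those same configurations. By Step 2, these views arise at no other member of $\C^*$. Wherever the two weights are used, they run in opposite directions between the blocks of $a_0$ and $a_1$. The weighting is thus balanced on $\C^*$ and active at $c$, a contradiction.

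Some $c'\in\C^*$ whose mode $\ell'$ lies in $J$ therefore gives $q$ the view $v$. Comparing the two lists and using Step 2, we see that $c'$ encodes $(\ell',z[\sigma])$. This proves the claim.

A configuration in $\C^*$ with index in $T_0$ that separates $a_0$ from $a_1$ encodes $(\ell_0,z_0)$, by Step 2. Since the game is not winnable, there is no such configuration. Now take the reset probe for $(t,e)$. Let its observer put unit weight on $q_1$ whenever the index lies in $h$, and let the leader at $t$ put unit weight on $e$ at $t$. At $t$ the two weights balance. On $T_0\setminus\{t\}$ the observer's link lies within a block, and elsewhere no weight is used. The weighting is balanced on $\C^*$, so $e$ shares the leader's block at $t$. This holds for every $t$ and $e$. By Step 2, all members of $\C^*$ are unanimous.

\smallskip\noindent
\emph{Step 4: if the game is winnable, consensus is not ensured.}
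Fix a viable set containing $(\ell_0,z_0)$. For each of its positions and each demand there, choose a successor within the set. A \emph{play} is a finite sequence of demands followed from the start using these choices. Let $\rho(\ell,z)$ be the sum of $4^{-\text{length}}$ over all plays ending at $(\ell,z)$, and zero if there are none. There are at most $2^k$ plays of length $k$, so
\begin{equation}\label{eq:mass}
\rho(\ell_0,z_0)\ge1,\qquad \sum_{\ell,z}\rho(\ell,z)\le2.
\end{equation}
Extending plays by one demand shows that, for each demand $(\sigma,J)$ of $\ell$ and each $z'$,
\begin{equation}\label{eq:extend}
\sum_{z:\ z[\sigma]=z'}\rho(\ell,z)\le4\sum_{\ell'\in J}\rho(\ell',z').
\end{equation}

For each $(\ell,z)$ with $\rho(\ell,z)>0$ and each $r$, form a configuration with network $g_{(\ell,r)}$ and two blocks $B_0\ni a_0$ and $B_1\ni a_1$. Put $b_k$ in $B_{z_k}$, put each relay with her principal agent, and put each observer with her relay $q_0$. Give the leader's block potential $\rho(\ell,z)$ and the other block potential zero. Let $\C$ be the set of these configurations.

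We verify \eqref{eq:potential}. Only the leader and the observers can hear agents in the other block, and an observer can do so only when the index lies in her set $h$. For the leader, every term of the sum is positive.

Consider the observer of a demand probe for $(\ell,r)$ and $(\sigma,J)$, where $\ell$ has parity $p$. On $h$ she belongs to $B_{1-p}$, and her view amounts to the vector $z'$ for which $q_{k+1}\in B_{z'_k}$ for all $k$. Her block contains the leader at the modes in $J$ but not at $\ell$. The sum in \eqref{eq:potential} is therefore
\[
5\sum_{\ell'\in J}\rho(\ell',z')-\sum_{z:\ z[\sigma]=z'}\rho(\ell,z).
\]
At least one of the two sums is positive if the view occurs, so the expression is positive by \eqref{eq:extend}.

The observer of a reset probe for $(t,e)$ has only one view with disagreement. By \eqref{eq:mass}, the indices in $T_0\setminus\{t\}$ contribute at least $4$ to her sum, and the index $t$ contributes at least $-2$. Her sum is positive as well.

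By Lemma~\ref{lem:dual}, $\C$ is stable. It is non-empty and none of its members is unanimous, so Proposition~\ref{prop:order} and Theorem~\ref{thm:patterns} show that consensus is not ensured.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aumann, R. J. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

Chandra, A. K., D. C. Kozen, and L. J. Stockmeyer (1981). Alternation. \emph{Journal of the ACM} 28, 114--133.

Gale, D., and S. Kariv (2003). Bayesian learning in social networks. \emph{Games and Economic Behavior} 45, 329--346.

Geanakoplos, J., and H. Polemarchakis (1982). We can't disagree forever. \emph{Journal of Economic Theory} 28, 192--200.

Geanakoplos, J., and H. Polemarchakis (2023). Rational dialogues. \emph{Revue \'economique} 74, 559--568.

Halpern, J. Y., and Y. Moses (1992). A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artificial Intelligence} 54, 319--379.

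H\k{a}z{\l}a, J., A. Jadbabaie, E. Mossel, and M. A. Rahimian (2019). Reasoning in Bayesian opinion exchange networks is PSPACE-hard. \emph{Conference on Learning Theory}; arXiv:1809.01077.

Li, W., and X. Tan (2020). Locally Bayesian learning in networks. \emph{Theoretical Economics} 15, 239--278.

M\'enager, L. (2006). Consensus, communication and knowledge: an extension with Bayesian agents. \emph{Mathematical Social Sciences} 51, 274--279.

Mueller-Frank, M. (2013). A general framework for rational learning in social networks. \emph{Theoretical Economics} 8, 1--40.

Nau, R. F., and K. F. McCardle (1990). Coherent behavior in noncooperative games. \emph{Journal of Economic Theory} 50, 424--444.

Parikh, R., and P. Krasucki (1990). Communication, consensus, and knowledge. \emph{Journal of Economic Theory} 52, 178--189.

Rosenberg, D., E. Solan, and N. Vieille (2009). Informational externalities and emergence of consensus. \emph{Games and Economic Behavior} 66, 979--994.

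Sugiura, S. (2026). Learning to agree under pseudo-reciprocity. arXiv:2608.22234.

Tsakas, E., and M. Voorneveld (2011). On consensus through communication without a commonly known protocol. \emph{Journal of Mathematical Economics} 47, 733--739.
\endgroup

\end{document}
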